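\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{asm}[thm]{Assumption}
\newtheorem{defi}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{construction}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\EQ}[1]{\mathsf{EQ}_{#1}}
\newcommand{\inl}{\mathsf{inl}}
\newcommand{\inr}{\mathsf{inr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\step}[2]{\medskip\noindent(#1)~\emph{#2}}

\begin{document}

\title{Elgot Algebras, Axiom by Axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Elgot algebra, iterative algebra, rational monad,
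Eilenberg--Moore algebra}

\begin{abstract}
An Elgot algebra comes with chosen solutions of finitary flat recursive
equations, subject to functoriality and compositionality. Ad\'amek, Milius and
Velebil proved that, for a finitary endofunctor of a locally finitely
presentable category, these algebras form the Eilenberg--Moore category of the
rational monad. We give a short proof in which the axioms are translated one at
a time. A functorial choice is a cocone, and thus a morphism $RA\to A$.
Compositionality is the associative law for that morphism, precomposed with the
colimit injections of $RRA$. Neither a monadicity theorem nor a construction of
free Elgot algebras is needed. The argument starts from the definitions,
includes the construction of the rational monad, and applies unchanged to
complete Elgot algebras.
\end{abstract}

\maketitle

\begin{flushright}\footnotesize
Simplicity is prerequisite for reliability.\\[2pt]
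Edsger W.~Dijkstra, \emph{EWD 498}, 1975
\end{flushright}

\section{Introduction}

We compare two ways of giving a meaning to recursive equations in an algebra.
Take a set $A$ with a binary operation $*$, an element $c\in A$, and the system
\begin{equation}\label{eq:example}
  x\approx x*y,\qquad y\approx c .
\end{equation}
It may have many solutions. If $*$ is the join of a semilattice, for instance,
then every element above $c$ is a possible value of $x$. One remedy is to select
a solution $e^\dagger$ for each finite system $e$, in a way that respects
renaming of variables (functoriality) and solving in stages (compositionality).
This leads to \emph{Elgot algebras}. Another remedy is to unfold the system into
trees. Here $x$ unfolds to
\[
  ((\cdots *c)*c)*c ,
\]
which is a \emph{rational} tree: it has only finitely many distinct subtrees.
One then asks for a map $a\colon RA\to A$ that evaluates all rational trees over
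$A$ and is compatible with substitution. This leads to Eilenberg--Moore algebras
for the \emph{rational monad} $\R=(R,\eta,\mu)$.

The main theorem of Ad\'amek, Milius and Velebil~\cite{elgot} says that the two
notions coincide, for every finitary endofunctor $H$ of a locally finitely
presentable category. Our question is:
\begin{equation}\label{eq:question}
  \text{What does each single axiom on $e\mapsto e^\dagger$ say about $a$?}
\end{equation}
The object $RA$ is the colimit of all finitary systems $e$ with parameters in
$A$, and its injections $e^\sharp$ are the unfoldings. In these terms the answer
is the following table, whose first row defines the morphism $a$ used in the
others.
\[
\begin{array}{l@{\qquad}l}
  \text{the choice is functorial}
    & e^\dagger=a\cdot e^\sharp\text{ for a unique }a\colon RA\to A\\[2pt]
  \text{every $e^\dagger$ solves $e$}
    & a\cdot\eta_A=\id,\text{ and $a$ is an $H$-algebra homomorphism}\\[2pt]
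  \text{the choice is compositional}
    & a\cdot\mu_A=a\cdot Ra\\[2pt]
  \text{$h\colon A\to B$ preserves solutions}
    & h\cdot a=b\cdot Rh
\end{array}
\]
The first row is the universal property of the colimit. In each other row, the
left-hand condition is the right-hand one precomposed with colimit injections.
As these are jointly epic, one calculation proves both implications. The theorem
follows once we check that $a$ determines the $H$-algebra structure of $A$.

\medskip\noindent
\textbf{Related Work:}
The proof in~\cite[Theorem~4.8]{elgot} has two stages. Free iterative algebras
are first shown to be free Elgot algebras (Proposition~4.7 there). Then Beck's
theorem is applied, which requires building an Elgot algebra on a split
coequalizer and verifying its axioms, its uniqueness and its universal property.
Complete Elgot algebras get a separate freeness proof, again followed by Beck's
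theorem~\cite[Theorems~5.4 and~5.8]{elgot}. Our proof has neither stage, and
freeness becomes a corollary. The correspondence itself is not new. The formulas
that recover $e^\dagger$ and the $H$-algebra structure from $a$ appear
in~\cite[Remark~4.9]{elgot}, which outlines a direct proof. That outline obtains
$a$ from Proposition~4.7 and omits the verifications. The cocone and the
factorization that we use also occur in the proof of that proposition.

The closest earlier argument is that of Goncharov, Milius and Rauch~\cite{gmr}.
They treat \emph{complete} Elgot algebras, in the wider setting of parametrized
monads, construct mutually inverse functors directly, and deduce freeness
afterwards. They work with the description of the monad by primitive corecursion
due to Uustalu~\cite{uustalu}, and they use the final coalgebra as an object of
variables. The latter is not possible in the finitary case, since $RA$ need not
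be finitely presentable. Our Section~\ref{sec:complete} can be read as a
shortening of their argument in the case of an endofunctor.

The first two rows of the table have a known counterpart for equations without
parameters. Ad\'amek, Haddadi and Milius~\cite{ahm}, following a suggestion of
Paul Levy, identify functorial choices of solutions with algebra homomorphisms
out of the final coalgebra. Milius~\cite[Proposition~4.5]{proper} does the same
for a colimit of finite coalgebras. The construction of free iterative algebras
is due to Ad\'amek, Milius and Velebil~\cite{atwork} and its complete version to
Milius~\cite{cia}; Urbat~\cite{urbat} treats the two uniformly. This
construction is quoted in~\cite{elgot}. We include a proof, along the lines of
those papers, so that no part of the argument is left to a citation.

\medskip\noindent
\textbf{Organization of the Paper:}
Section~\ref{sec:equations} contains the definitions and one lemma on
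simultaneous equations. Section~\ref{sec:rational} constructs the rational
monad. The main theorem is proved in Section~\ref{sec:em}, and its complete
version in Section~\ref{sec:complete}.

\section{Flat Equations and Elgot Algebras}\label{sec:equations}

\begin{asm}
We fix a category $\A$ with binary coproducts, whose injections are written
$\inl$ and $\inr$, and a functor $H\colon\A\to\A$. The name of an object also
stands for its identity morphism.
\end{asm}

An object $X$ is \emph{finitely presentable} if $\A(X,-)$ preserves filtered
colimits. This notion, and the word ``finitary'', will only be used when $\A$ is
locally finitely presentable. The definitions below are those of~\cite{elgot}.

\begin{defi}
A \emph{flat equation morphism} in an object $A$, or briefly an \emph{equation},
is a coalgebra $e\colon X\to HX+A$ for the functor $H(-)+A$. It is
\emph{finitary} if $X$ is finitely presentable. Finitary equations in $A$ and
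coalgebra homomorphisms form the category $\EQ A$.

Given an algebra $\alpha\colon HA\to A$, a morphism $s\colon X\to A$
\emph{solves} $e$ if $s=[\alpha\cdot Hs,A]\cdot e$. The algebra is
\emph{iterative} if each finitary equation in $A$ has exactly one solution, and
\emph{completely iterative} if each equation in $A$ does.
\end{defi}

\begin{notation}
For $e\colon X\to HX+Y$ and $m\colon Y\to B$ put
\[
  m\bullet e=(HX+m)\cdot e .
\]
Then $h\bullet(m\bullet e)=(h\cdot m)\bullet e$, and in an algebra $(B,\beta)$
we have
\begin{equation}\label{eq:solves}
  s\text{ solves }m\bullet e\iff s=[\beta\cdot Hs,m]\cdot e .
\end{equation}
For $e\colon X\to HX+Z$ and $f\colon Z\to HZ+Y$ put
\[
  f\boxplus e=([H\inl,H\inr]+Y)\cdot(HX+f)\cdot[e,\inr]
  \colon\ X+Z\to H(X+Z)+Y .
\]
If $e$ and $f$ are finitary, then so is $f\boxplus e$.
\end{notation}

\begin{defi}
An \emph{Elgot algebra} $(A,\alpha,\dagger)$ consists of an algebra
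$\alpha\colon HA\to A$ and a solution $e^\dagger$ of each $e$ in $\EQ A$, subject
to two axioms.
\begin{itemize}
\item \emph{Functoriality:} $f^\dagger\cdot h=e^\dagger$ for every morphism
  $h\colon e\to f$ of $\EQ A$.
\item \emph{Compositionality:}
  $(f^\dagger\bullet e)^\dagger=(f\boxplus e)^\dagger\cdot\inl$ for all finitary
  $e\colon X\to HX+Z$ and $f\colon Z\to HZ+A$.
\end{itemize}
A morphism from $(A,\alpha,\dagger)$ to $(B,\beta,\ddagger)$ is a morphism
$h\colon A\to B$ of $\A$ that \emph{preserves solutions}, which means
$h\cdot e^\dagger=(h\bullet e)^\ddagger$ for all $e$ in $\EQ A$. Admitting all
equations instead of the finitary ones gives \emph{complete Elgot algebras} and
their morphisms.
\end{defi}

The next lemma is the only place where the definition of $\boxplus$ is
unfolded. A similar calculation proves~\cite[Lemma~2.18]{elgot}.

\begin{lem}\label{lem:pair}
Let $(B,\beta)$ be an algebra, and let $e\colon X\to HX+Z$,
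$f\colon Z\to HZ+Y$ and $m\colon Y\to B$ be given. A morphism
$[s,t]\colon X+Z\to B$ solves $m\bullet(f\boxplus e)$ iff $t$ solves
$m\bullet f$ and $s$ solves $t\bullet e$.
\end{lem}

\begin{proof}
With $t'=[\beta\cdot Ht,m]\cdot f$ we have
\[
  [\beta\cdot H[s,t],m]\cdot(f\boxplus e)
  =[\beta\cdot Hs,t']\cdot[e,\inr]
  =\bigl[\,[\beta\cdot Hs,t']\cdot e,\ t'\,\bigr].
\]
This equals $[s,t]$ iff $t=t'$ and $s=[\beta\cdot Hs,t]\cdot e$. Now
use~\eqref{eq:solves}.
\end{proof}

\section{The Rational Monad}\label{sec:rational}

\begin{asm}
In this section and the next, $\A$ is locally finitely presentable and $H$ is
finitary, i.e., $H$ preserves filtered colimits.
\end{asm}

We use the following standard facts~\cite[Chapter~1]{ar}. The category $\A$ is
cocomplete. Its finitely presentable objects are closed under finite colimits,
there is only a set of them up to isomorphism, and every object is a colimit of
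them. Every morphism from a finitely presentable object $X$ to a filtered
colimit factors through an injection, and two morphisms with domain $X$ that are
merged by an injection are already merged by a morphism of the diagram.

\begin{construction}[\cite{atwork}]
Fix an object $Y$ and write $F=H(-)+Y$; this functor is finitary. Colimits of
coalgebras are formed on their carriers. Hence the essentially small category
$\EQ Y$ has finite colimits, and so it is filtered. Let
\[
  i_Y\colon RY\to HRY+Y
\]
be the colimit of $\EQ Y$ in the category of all $F$-coalgebras, with injections
$e^\sharp\colon X\to RY$ for $e\colon X\to FX$.
\end{construction}

\begin{prop}\label{prop:R}
For every object $Y$ the following hold.
\begin{itemize}
\item[(a)] The morphisms $e^\sharp$, for $e$ in $\EQ Y$, form a colimit cocone
  in $\A$. In particular, they are jointly epic.
\item[(b)] For $e$ in $\EQ Y$, the only coalgebra homomorphism from $e$ to $i_Y$
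  is $e^\sharp$.
\item[(c)] The morphism $i_Y$ is invertible.
\item[(d)] Every $g$ in $\EQ{RY}$ has the form $f^\sharp\bullet e$ for some
  finitary $e\colon X\to HX+Z$ and $f\colon Z\to HZ+Y$.
\end{itemize}
\end{prop}

\begin{proof}
(a) holds by construction.

(b)~Let $s$ be a homomorphism from $e$ to $i_Y$. Factor it as
$s=f^\sharp\cdot s'$ with $f$ in $\EQ Y$. Then
\[
  Ff^\sharp\cdot f\cdot s'=i_Y\cdot s=Fs\cdot e=Ff^\sharp\cdot Fs'\cdot e .
\]
Since $F$ preserves the filtered colimit~(a), some $h\colon f\to g$ in $\EQ Y$
satisfies $Fh\cdot f\cdot s'=Fh\cdot Fs'\cdot e$. As $Fh\cdot f=g\cdot h$, this
makes $h\cdot s'$ a morphism $e\to g$. Thus
$s=g^\sharp\cdot h\cdot s'=e^\sharp$.

(c)~Let $p\colon P\to FRY$ have a finitely presentable domain. Factor it as
$p=Ff^\sharp\cdot p'$ with $f\colon Z\to FZ$ in $\EQ Y$, and form the finitary
equation
\[
  c=F\inr\cdot[p',f]\colon P+Z\to F(P+Z).
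\]
For any $s\colon P\to RY$ we have
$F[s,f^\sharp]\cdot c=[p,\,i_Y\cdot f^\sharp]$. So by~(b), $i_Y\cdot s=p$ iff
$[s,f^\sharp]=c^\sharp$. Since $\inr$ is a morphism $f\to c$, we have
$c^\sharp\cdot\inr=f^\sharp$, and the condition reduces to
$s=c^\sharp\cdot\inl$. Therefore $\A(P,i_Y)$ is bijective. Every object $W$ is a
colimit of such objects $P$, so every $\A(W,i_Y)$ is bijective, and $i_Y$ is
invertible.

(d)~The morphisms $HX+f^\sharp$, for $f$ in $\EQ Y$, form a filtered colimit
cocone. Hence $g\colon X\to HX+RY$ factors through one of them.
\end{proof}

\begin{notation}\label{not:rho}
Write $i_Y^{-1}=[\rho_Y,\eta_Y]$, and regard $RY$ as an algebra via
$\rho_Y\colon HRY\to RY$. By~\eqref{eq:solves}, a morphism $s$ solves
$\eta_Y\bullet e$ in $RY$ iff $i_Y\cdot s=(Hs+Y)\cdot e$. So
Proposition~\ref{prop:R}(b) says that for $e$ in $\EQ Y$,
\begin{equation}\label{eq:sharp}
  s\text{ solves }\eta_Y\bullet e\iff s=e^\sharp .
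\end{equation}
\end{notation}

\begin{lem}\label{lem:test}
Let $(B,\beta)$ be an algebra and $m\colon Y\to B$ a morphism. For
$k\colon RY\to B$ the following are equivalent:
\begin{itemize}
\item[(i)] $k\cdot e^\sharp$ solves $m\bullet e$ for every $e$ in $\EQ Y$;
\item[(ii)] $k$ is an algebra homomorphism with $k\cdot\eta_Y=m$.
\end{itemize}
\end{lem}

\begin{proof}
We have
$[\beta\cdot H(k\cdot e^\sharp),m]\cdot e=[\beta\cdot Hk,m]\cdot i_Y\cdot e^\sharp$.
Since the $e^\sharp$ are jointly epic, (i) means $k=[\beta\cdot Hk,m]\cdot i_Y$.
Equivalently, $k\cdot[\rho_Y,\eta_Y]=[\beta\cdot Hk,m]$, which is~(ii).
\end{proof}

\begin{prop}[\cite{atwork}]\label{prop:free}
The algebra $RY$ is a free iterative algebra with universal arrow $\eta_Y$. For
finitary $e\colon X\to HX+Z$ and $f\colon Z\to HZ+Y$, the unique solution of
$f^\sharp\bullet e$ is $(f\boxplus e)^\sharp\cdot\inl$.
\end{prop}

\begin{proof}
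Lemma~\ref{lem:pair} with $m=\eta_Y$ and~\eqref{eq:sharp} give
\[
  [s,t]=(f\boxplus e)^\sharp\iff
  t=f^\sharp\text{ and $s$ solves }f^\sharp\bullet e .
\]
This proves the second claim, and by Proposition~\ref{prop:R}(d) it follows that
$RY$ is iterative.

Let $(B,\beta)$ be iterative and $m\colon Y\to B$. For $e$ in $\EQ Y$ let $s_e$
be the solution of $m\bullet e$. These form a cocone: given $h\colon e\to f$ we
have
$s_f\cdot h=[\beta\cdot Hs_f,m]\cdot f\cdot h=[\beta\cdot H(s_f\cdot h),m]\cdot e$,
whence $s_f\cdot h=s_e$. So exactly one $k\colon RY\to B$ satisfies
Lemma~\ref{lem:test}(i), and thus exactly one satisfies~(ii).
\end{proof}

\begin{defi}
The \emph{rational monad} $\R=(R,\eta,\mu)$ of $H$ is the monad of free
iterative algebras. Thus $Rh\colon RY\to RB$, for $h\colon Y\to B$, and
$\mu_Y\colon RRY\to RY$ are the unique algebra homomorphisms with
\[
  Rh\cdot\eta_Y=\eta_B\cdot h
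  \qquad\text{and}\qquad
  \mu_Y\cdot\eta_{RY}=\id .
\]
\end{defi}

\begin{rem}
By~\cite{atwork}, $\R$ is also a free iterative monad on $H$, generalizing the
free iterative theories of Elgot~\cite{e}. This explains the wording of the main
theorem in the abstract of~\cite{elgot}. It plays no role in the proof.
\end{rem}

\section{The Algebras of the Monad $\R$}\label{sec:em}

The Eilenberg--Moore category $\A^\R$ has as objects the morphisms
$a\colon RA\to A$ with $a\cdot\eta_A=\id$ and $a\cdot\mu_A=a\cdot Ra$. Its
morphisms are those $h\colon A\to B$ with $h\cdot a=b\cdot Rh$. On colimit
injections, $R$ acts as the operation $\bullet$ and $\mu$ acts as the operation
$\boxplus$:

\begin{lem}\label{lem:monad}
For every $h\colon Y\to B$ and all finitary $e\colon X\to HX+Z$ and
$f\colon Z\to HZ+Y$ we have
\begin{align}
  Rh\cdot f^\sharp&=(h\bullet f)^\sharp,\label{eq:R}\\
  \mu_Y\cdot(f^\sharp\bullet e)^\sharp&=(f\boxplus e)^\sharp\cdot\inl .
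  \label{eq:mu}
\end{align}
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:test} to the homomorphisms $Rh$ and $\mu_Y$. The left-hand
side of~\eqref{eq:R} solves $\eta_B\bullet(h\bullet f)$, and that
of~\eqref{eq:mu} solves $f^\sharp\bullet e$. By~\eqref{eq:sharp} and
Proposition~\ref{prop:free}, the right-hand sides are the only solutions.
\end{proof}

\begin{thm}[{\cite[Theorem~4.8]{elgot}}]\label{thm:main}
For every finitary endofunctor $H$ of a locally finitely presentable category
$\A$, the category of Elgot algebras is isomorphic to $\A^\R$, by an isomorphism
that commutes with the forgetful functors to $\A$.
\end{thm}

\begin{proof}
Fix an object $A$.

\step{1}{Functoriality.}
A functorial assignment of morphisms $e^\dagger\colon X\to A$ to the equations
$e\colon X\to HX+A$ of $\EQ A$ is the same thing as a cocone. By
Proposition~\ref{prop:R}(a), the formula
\[
  e^\dagger=a\cdot e^\sharp
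\]
is therefore a bijection between such assignments and morphisms
$a\colon RA\to A$. Let $\dagger$ and $a$ be related in this way.

\step{2}{Solutions.}
Let $\alpha\colon HA\to A$. By Lemma~\ref{lem:test} with $m=\id$, every
$e^\dagger$ solves $e$ in $(A,\alpha)$ iff
\[
  a\cdot\eta_A=\id\qquad\text{and}\qquad a\cdot\rho_A=\alpha\cdot Ha .
\]

\step{3}{Compositionality.}
Given finitary $e\colon X\to HX+Z$ and $f\colon Z\to HZ+A$, put
$g=f^\sharp\bullet e$. Then $f^\dagger\bullet e=a\bullet g$, and
Lemma~\ref{lem:monad} yields
\[
\begin{array}{r@{\ =\ }c@{\ =\ }l}
  (f^\dagger\bullet e)^\dagger
    & a\cdot(a\bullet g)^\sharp
    & a\cdot Ra\cdot g^\sharp,\\[3pt]
  (f\boxplus e)^\dagger\cdot\inl
    & a\cdot(f\boxplus e)^\sharp\cdot\inl
    & a\cdot\mu_A\cdot g^\sharp .
\end{array}
\]
So the two sides of the axiom are the two paths in the diagram
\[
\xymatrix{
  X\ar[r]^-{g^\sharp} & RRA\ar[r]^-{\mu_A}\ar[d]_{Ra} & RA\ar[d]^{a}\\
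  & RA\ar[r]_-{a} & A
}
\]
Every $g$ in $\EQ{RA}$ arises in this way, and the $g^\sharp$ are jointly epic,
by Proposition~\ref{prop:R}(d) and~(a). Hence $\dagger$ is compositional iff
$a\cdot\mu_A=a\cdot Ra$.

\step{4}{The underlying algebra.}
By (1)--(3), Elgot algebra structures on $A$ correspond bijectively to pairs
$(\alpha,a)$, where $a$ is an Eilenberg--Moore structure and
$a\cdot\rho_A=\alpha\cdot Ha$. Each Eilenberg--Moore structure $a$ has exactly
one such $\alpha$. Indeed, precomposing with $H\eta_A$ forces
$\alpha=a\cdot\rho_A\cdot H\eta_A$, and this $\alpha$ satisfies
\begin{align*}
  \alpha\cdot Ha
  &=a\cdot\rho_A\cdot HRa\cdot H\eta_{RA}
    &&\text{($\eta$ is natural)}\\
  &=a\cdot Ra\cdot\rho_{RA}\cdot H\eta_{RA}
    &&\text{($Ra$ is a homomorphism)}\\
  &=a\cdot\mu_A\cdot\rho_{RA}\cdot H\eta_{RA}
    &&\text{(associative law)}\\
  &=a\cdot\rho_A
    &&\text{($\mu_A$ is a homomorphism, $\mu_A\cdot\eta_{RA}=\id$).}
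\end{align*}
We thus have a bijection between the objects of the two categories.

\step{5}{Morphisms.}
Let $(A,\alpha,\dagger)$ and $(B,\beta,\ddagger)$ correspond to $a$ and $b$, and
let $h\colon A\to B$. For $e$ in $\EQ A$ we have, using~\eqref{eq:R},
\[
  h\cdot e^\dagger=h\cdot a\cdot e^\sharp
  \qquad\text{and}\qquad
  (h\bullet e)^\ddagger=b\cdot Rh\cdot e^\sharp .
\]
Hence $h$ preserves solutions iff $h\cdot a=b\cdot Rh$. In both categories
composition is that of $\A$, so the bijection on objects and the identity on
morphisms form the required isomorphism.
\end{proof}

Two results that precede the theorem in~\cite{elgot}, namely Proposition~4.7 and
Lemma~4.3, now follow from it.

\begin{cor}
With its unique solutions, $RY$ is a free Elgot algebra on $Y$. Every
solution-preserving morphism of Elgot algebras is an $H$-algebra homomorphism.
\end{cor}

\begin{proof}
The free Eilenberg--Moore algebra $(RY,\mu_Y)$ corresponds to an Elgot algebra
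with structure $\mu_Y\cdot\rho_{RY}\cdot H\eta_{RY}=\rho_Y$, and in this algebra
solutions are unique. If $h\cdot a=b\cdot Rh$, then
$h\cdot\alpha=b\cdot Rh\cdot\rho_A\cdot H\eta_A
=b\cdot\rho_B\cdot H\eta_B\cdot Hh=\beta\cdot Hh$.
\end{proof}

\section{The Complete Case}\label{sec:complete}

Now let $\A$ again be any category with binary coproducts. The functor $H$ is
\emph{iteratable}~\cite{aamv} if $H(-)+Y$ has a final coalgebra
$i_Y\colon TY\to HTY+Y$ for every object $Y$. The first assertion below is due
to Milius~\cite{cia}, who also identifies $\T$ with the free completely
iterative monad on $H$ of~\cite{aamv}. The second is~\cite[Theorem~5.8]{elgot}.

\begin{thm}
Let $H$ be iteratable. Then $TY$ is a free completely iterative algebra on $Y$.
For the resulting monad $\T$, the category of complete Elgot algebras is
isomorphic to $\A^\T$, by an isomorphism that commutes with the forgetful
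functors.
\end{thm}

\begin{proof}
Replace $R$ by $T$ and delete the word ``finitary'' throughout, so that $\EQ Y$
is the category of all equations in $Y$. Let $e^\sharp$ be the unique
homomorphism from $e$ to $i_Y$. The four statements of
Proposition~\ref{prop:R} remain true:
\begin{itemize}
\item[(a)] $i_Y$ is a terminal object of $\EQ Y$, so every cocone factors
  uniquely through the cocone $(e^\sharp)$, via its component at $i_Y$;
\item[(b)] is finality;
\item[(c)] is Lambek's lemma~\cite{lambek}: the structure morphism of a final
  coalgebra is invertible;
\item[(d)] holds because $i_Y^\sharp=\id$, so that $g=i_Y^\sharp\bullet g$.
\end{itemize}
From Notation~\ref{not:rho} on, we used only these statements,
Lemma~\ref{lem:pair}, and the fact that the admitted equations are closed under
$\bullet$ and $\boxplus$. Hence the proofs of Proposition~\ref{prop:free} and
Theorem~\ref{thm:main} apply word for word.
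\end{proof}

\section{Summary and Further Questions}

Each condition in the definition of Elgot algebras and their morphisms is a
statement about the morphism $a\colon RA\to A$, tested on unfoldings of
equations. The translation rests on the identities~\eqref{eq:R}
and~\eqref{eq:mu}, both of which follow from the uniqueness of solutions in free
iterative algebras. Finite presentability is needed only for
Proposition~\ref{prop:R}, which is why one proof serves for both kinds of Elgot
algebra.

The argument does need the uniqueness in Proposition~\ref{prop:R}(b). This can
fail when the objects of variables are the free finitely generated algebras of a
variety~\cite[Example~4.12]{urbat}. The corresponding ffg-Elgot algebras are
nevertheless monadic~\cite{mau}. It would be interesting to know whether that
result also has a proof that goes axiom by axiom.

\end{document}
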